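# Small cusps of Veech groups via square-tiled surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie and Weiss proved that, up to affine equivalence, only finitely many flat surfaces of a given topological type have a Veech group with a cusp of area at most $T$. We give a short self-contained proof. Resizing the cylinders of the surface produces a square-tiled surface. One inequality bounds its number of squares, and a minimum principle shows that it determines the original surface. We also prove the version in which only the number of cylinders is bounded. That version needs a correction, and we give a counterexample to its original wording. Finally, we deduce the Smillie–Weiss theorem on large embedded discs without Markov partitions.

## 1. Statement and background

### Definitions

A *flat surface* $M$ is a closed connected oriented surface with a finite nonempty subset $\Sigma$ and an atlas on $M\setminus\Sigma$ with transition maps $z\mapsto\pm z+\text{const}$. The points of $\Sigma$ are cone points whose angles are multiples of $\pi$. Translation and half-translation surfaces are both allowed, as are poles (angle $\pi$) and marked points (angle $2\pi$).

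A *separatrix* is a straight line issuing from $\Sigma$. It is a *saddle connection* if it also ends in $\Sigma$. A cylinder $C$ has circumference $w_C$, height $h_C$ (the distance across it), and *modulus* $h_C/w_C$.

Affine maps are required to respect orientation and $\Sigma$. The derivatives of the affine automorphisms of $M$ form the *Veech group* $\Gamma_M$, a discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$.

A *cusp* is a pair $(M,P)$, where $P\subset\Gamma_M$ is a maximal parabolic subgroup. As in any Fuchsian group, $P$ is the full stabilizer of the direction it fixes. Two cusps are *equivalent* if an affine homeomorphism between the surfaces matches these directions. Every cusp is equivalent to one with
$$P=\langle u\rangle,\qquad u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
The horizontal saddle connections then cut $M$ into cylinders with rational moduli (Step 1 below). The cusp has three invariants.

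- The *area* $t$ is the supremum of the areas of embedded horoball neighbourhoods of the cusp in $\mathbb H/\Gamma_M$.
- The number of horizontal cylinders is denoted $m$.
- The *twist order* $k$ is the least common denominator of their moduli. Equivalently, $u^k$ is the first power of $u$ realized by full Dehn twists in the cylinders.

A *square-tiled surface* is a flat surface glued edge to edge from unit squares with horizontal and vertical sides, with $\Sigma$ a set of vertices. We count these up to *isomorphism*, meaning an affine map with derivative $\pm I$. There are clearly only finitely many with a given number of squares.

### The theorem

**Theorem 1.**

**(a)** *For all $g,s,T$, there are only finitely many equivalence classes of cusps with genus $g$, $|\Sigma|\le s$ and $t\le T$.*

**(b)** *For all $m,L$, there are only finitely many equivalence classes of cusps with $m$ cylinders and $kt<L$, with no restriction on the topology. In fact these classes inject into the set of square-tiled surfaces with fewer than $mL^2$ squares.*

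Part (a) is the theorem announced in the abstract of Smillie and Weiss [SW1]. It covers every stratum. It also covers all holomorphic abelian and quadratic differentials of genus $g\ge2$, since these have at most $4g-4$ zeros. Some bound on $|\Sigma|$ is implicit in any such statement, because the square torus with all its $n$-torsion points marked has $t=1$ for every $n$.

Part (b) is the corrected form of [SW1, Theorem 1.3], which asserts finiteness when only $m$ and $t$ are bounded. **That assertion is false as written**, as §3 shows. The proof in [SW1] first bounds $kt$, using the claim in their Proposition 2.1 that $k$ is bounded in terms of $m$. This is the claim that fails. By (b), a set of classes with bounded $m$ and $t$ is finite *if and only if* $k$ is bounded on it. So (b) contains every true case of their statement.

### Previous proofs

I know of two earlier proofs, both in [SW1].

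The first (§§3–4 there) finds two transverse cylinder decompositions from a pair of tangent horoballs. Following Thurston [T] and Veech [V2], it encodes them by an intersection matrix, a matrix of twist numbers and a pair of gluing permutations. It then applies the Perron–Frobenius theorem and a finiteness theorem for irreducible nonnegative integer matrices of bounded spectral radius. Half-translation surfaces are handled by lifting to the orientation double cover, with a further finiteness result needed to descend.

The second (Remark 4.3 there) gives only (a). It reduces (a) to the finiteness of pseudo-Anosov classes of bounded dilatation [V1], which [SW1] proves using Markov partitions.

McMullen [M] proved the consequence for lattices of bounded covolume by algebraic geometry. Related direct estimates for pairs of cylinder decompositions appear in [SW2, §5] and [Sh].

### What is new

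I keep the Thurston–Veech idea of using two transverse cylinder decompositions. The new step is to resize each cylinder so that its height equals its twist number. This stores all the combinatorial data in a single square-tiled surface, whose area is bounded by the one-line inequality (3).

The proof needs no finiteness theorem for matrices or mapping classes, no extremal horoballs and no double covers. The Perron–Frobenius theorem is replaced by the classical minimum principle, which takes a few lines and is written out in Step 4. Step 1 is a standard lemma of Veech [V2], also proved in full. The counterexample to the original wording (§3) and the derivation of the large-disc theorem (§4) are also new, to my knowledge.

## 2. Proof of Theorem 1

Let $(M,P)$ be a cusp with $P=\langle u\rangle$.

### Step 1. The horizontal cylinders

By Gauss–Bonnet, the cone angles sum to $\nu\pi$, where $\nu=4g-4+2|\Sigma|$. So there are $\nu$ horizontal separatrices. An automorphism with derivative $u$ permutes them and preserves length along them. Its $j$-th power $f$, where $j=\nu!$, therefore fixes them pointwise.

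Near a regular fixed point, $f$ is the linear map $\pm u^j$. Near a point of $\Sigma$, it is $u^j$ on each half-plane sector. So the compact set of fixed points is covered by finitely many short horizontal segments. Hence every horizontal separatrix has finite length and is a saddle connection.

Cut along these saddle connections. The pieces are flat, with nonempty geodesic boundary and no cone points. By Gauss–Bonnet they are cylinders $\mathbb R/w\mathbb Z\times[0,h]$. On each one, $f$ fixes both boundary circles pointwise and is given by $(x,y)\mapsto(x+jy,y)$. Hence $jh/w\in\mathbb Z$.

Thus $k\le\nu!$. Also $m\le\nu$, since the saddle connections have $\nu$ sides in all. **So (b) implies (a).** From now on assume $kt<L$.

### Step 2. The vertical cylinders

The horoball $B_r=\{\operatorname{Im}z>1/r\}$ has area $r$ modulo $P$. An element $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of $\Gamma_M\setminus P$ has $c\neq0$. It maps $B_r$ to a disc of Euclidean diameter $r/c^2$ tangent to $\mathbb R$. This disc misses $B_r$ exactly when $r\le|c|$. Therefore
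$$t=\inf\{|c|:\gamma\in\Gamma_M\setminus P\}.\tag{1}$$

Choose $\gamma\in\Gamma_M\setminus P$ with $\tau:=k|c|<L$. A horizontal shear of $M$ changes neither $u$ nor $c$, so we may assume $a=0$. An automorphism with derivative $\gamma$ now takes the horizontal cylinder decomposition to a vertical one. It preserves areas and multiplies circumferences by $|c|$, so it divides moduli by $c^2$.

The horizontal moduli are thus multiples of $1/k$, and the vertical moduli are multiples of $1/(kc^2)$. Stretch $M$ horizontally by the factor $|c|$. Then *all* the moduli are multiples of $1/\tau$. That is,
$$n_C:=\tau h_C/w_C$$
is a positive integer for every horizontal or vertical cylinder $C$. Fix one such pair $(M,\tau)$ for each equivalence class of cusps. The direction of the cusp is still horizontal.

### Step 3. The square-tiled surface

The horizontal and vertical saddle connections cut $M$ into rectangles that meet edge to edge. A rectangle in which $C$ crosses $D$ has side lengths $h_C$ and $h_D$. Going once around any cylinder $C$ gives
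$$w_C=\sum_{D\text{ crossing }C}h_D,\tag{2}$$
with one term for each rectangle in $C$.

Replace every side length $h_C$ by $n_C$, keeping the gluings and $\Sigma$. This is consistent, because two glued sides are the same segment across the same cylinder. The result is a square-tiled surface $S(M)$. Its horizontal and vertical cylinders, and their crossings, correspond to those of $M$. Its cylinder heights are the integers $n_C$.

If $C$ crosses $D$, then $h_C\le w_D$ by (2). So the number of squares in the cylinder $C$ of $S(M)$ is
$$\sum_{D\text{ crossing }C}n_Cn_D\;=\;\tau^2\sum_{D\text{ crossing }C}\frac{h_C}{w_D}\cdot\frac{h_D}{w_C}\;\le\;\tau^2\sum_{D\text{ crossing }C}\frac{h_D}{w_C}\;=\;\tau^2.\tag{3}$$
There are $m$ horizontal cylinders, so **$S(M)$ has at most $m\tau^2<mL^2$ squares.**

### Step 4. The square-tiled surface determines the cusp

Suppose $(M,\tau)$ and $(M',\tau')$ give isomorphic square-tiled surfaces, with $\tau'\le\tau$. The isomorphism matches their cylinders, their rectangles, their gluings and their integers $n_C$. Use primes for lengths in $M'$. Scale $M'$ so that $h'_C\ge h_C$ for every $C$, with equality for at least one $C$.

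If $h'_C=h_C$, then (2) gives
$$\sum_{D\text{ crossing }C}h'_D=\frac{\tau'h'_C}{n_C}\le\frac{\tau h_C}{n_C}=\sum_{D\text{ crossing }C}h_D.$$
So $h'_D=h_D$ for every $D$ crossing $C$. Since $M$ is connected, any two cylinders are joined by a chain of crossings, and equality holds for all cylinders.

Thus $M$ and $M'$ consist of the same rectangles, glued in the same way. They are isomorphic by a map that preserves the horizontal direction, so the two cusps are equivalent. This proves (b), and hence (a). ∎

## 3. The twist order cannot be dropped

**Proposition 2.** *In every genus $g\ge2$ there is a translation surface, without marked points, that has a cusp with $m=1$ and $t\le2$.*

*Proof.* Let $n=2g-1$. Divide the cylinder $\mathbb R/n\mathbb Z\times[0,1]$ into unit squares $Q_j=[j,j+1]\times[0,1]$, for $j\in\mathbb Z/n$. Form $M$ by gluing the top of $Q_j$ to the bottom of $Q_{-j}$ by a translation.

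The point $(j,1)$ is identified with both $(-j,0)$ and $(2-j,0)$. Since $n$ is odd, all the vertices become a single point, of angle $2\pi n$. Let $\Sigma$ be this point. The Euler characteristic is $1-2n+n=2-2g$, and there is one horizontal cylinder.

The map
$$(x,y)\longmapsto\Bigl(x+y+\frac{n-1}2,\;y\Bigr)$$
shifts the bottom edges by $(n-1)/2$. It shifts the top edges by $(n+1)/2\equiv-(n-1)/2\pmod n$. It therefore respects the gluing $j\mapsto-j$, and so $u\in\Gamma_M$. The saddle connection vectors generate $\mathbb Z^2$, so $\Gamma_M\subset\mathrm{PSL}_2(\mathbb Z)$. Hence $\langle u\rangle$ is maximal parabolic.

The vertical cylinders correspond to the orbits of $j\mapsto-j$, so they have modulus $1$ or $1/2$. Twisting in them gives $\begin{pmatrix}1&0\\2&1\end{pmatrix}\in\Gamma_M$. By (1), $t\le2$. ∎

These surfaces are the familiar staircase origamis (see [S]), viewed in a one-cylinder direction. Their twist order is $k=2g-1$. In the notation of [SW1], they show that $\widetilde{\mathrm{SC}}(1,2)$ is infinite.

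**Remark.** Marked points alone cannot cause this failure: finiteness holds when $m$, $t$, $g$ and the number of poles are bounded. To see this, let $\bar M$ be $M$ with its marked points erased, keeping one if $\Sigma$ would become empty. Then $\Gamma_M\subset\Gamma_{\bar M}$. (When a point is kept, the surface is a torus and one composes with translations.)

Choose $\gamma\in\Gamma_M$ with $0<|c|<t+1$. Steps 1–3, applied to $\bar M$ with $u$ and this $\gamma$, bound the number of rectangles of $\bar M$. In each closed rectangle, the points of $\Sigma$ lie on at most $m+1$ horizontal and $m+1$ vertical lines. So $|\Sigma|$ is bounded, and (a) applies.

## 4. Large embedded discs

The next theorem is [SW1, Theorem 1.1 and Corollary 1.4(i)]. The proof there also needs finiteness results for short closed geodesics and for cone points. Here it follows from Theorem 1 and elementary geometry.

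**Theorem 3.** *Let $\Gamma$ be commensurable with $\Gamma_M$, and suppose that $\mathbb H/\Gamma$ contains no embedded disc of radius $R$. Then $\Gamma$ is a lattice. Moreover, for given $R$, each stratum contains only finitely many affine classes of surfaces $M$ for which $\mathbb H/\Gamma_M$ contains no such disc.*

*Proof.* Put $K=\sqrt{2\cosh 2R}$. Every point of $\mathbb H$ is moved a distance at most $2R$ by some nontrivial element of $\Gamma$. So for every $y>0$ there is a nontrivial $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma$ with
$$a^2+(b/y)^2+(cy)^2+d^2=2\cosh\operatorname{dist}(iy,\gamma(iy))\le K^2.\tag{4}$$
This remains true if we apply an element of $\mathrm{SL}_2(\mathbb R)$ to $M$ and conjugate $\Gamma$ accordingly.

Fix $N\geq 1$ such that $\delta^N\in\Gamma_M$ for all $\delta\in\Gamma$. Let $V\subset\mathbb R^2$ be the set of saddle connection vectors of $M$, taken with both signs. A flat surface has only finitely many saddle connections of bounded length, so $V$ is locally finite.

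*Every $v\in V$ is fixed by a parabolic element of $\Gamma$.* Normalize so that $v=(1,0)$. The orbit $\Gamma v$ lies in finitely many linear images of $V$, so it is locally finite. By (4), the vector $\gamma v=(a,c)$ has $|a|\le K$ and $|c|\le K/y$. For large $y$ this forces $c=0$. Then $\gamma^jv=(a^j,0)$ for all $j\in\mathbb Z$, and local finiteness gives $a=\pm1$. So $\gamma$ is parabolic.

*The resulting cusps of $\Gamma_M$ have bounded area.* Renormalize so that the stabilizer in $\Gamma$ of the direction of $v$ is $\langle u\rangle$. Take $y=1/(2K)$ in (4). Then $|b|\le1/2$, so $\gamma\notin\langle u\rangle$ and $0<|c|\le2K^2$. The group $\Gamma_M$ contains $u^N$ and $\gamma u^N\gamma^{-1}$, and the latter has lower left entry $-Nc^2$.

By a diagonal conjugation, (1) reads $t=\beta\inf|c|$ when $P$ is generated by $z\mapsto z+\beta$. So the cusp of $\Gamma_M$ in the direction of $v$ has area at most
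$$N\cdot Nc^2\le4N^2K^4.$$
When $\Gamma=\Gamma_M$ we can take $N=1$, and Theorem 1(a) gives the second assertion of the theorem.

*Finitely many horoballs cover $\mathbb H/\Gamma_M$.* This step is in the spirit of the lattice criteria in [Vo] and [SW2]. By Theorem 1(a), the directions of saddle connections form finitely many $\Gamma_M$-orbits. Each direction contains finitely many saddle connections, so $V$ also consists of finitely many orbits.

Scale $M$ to have area one. For $v\in V$, put
$$H_v=\{A^{-1}(i):A\in\mathrm{SL}_2(\mathbb R),\ |Av|\le2\}.$$
Then $H_{Bv}=BH_v$ for $B\in\mathrm{SL}_2(\mathbb R)$, and $H_{(1,0)}=\{\operatorname{Im}z\ge1/4\}$. So each $H_v$ is a horoball at a parabolic fixed point of $\Gamma_M$. Its image in $\mathbb H/\Gamma_M$ has finite area, and there are only finitely many such images.

Finally, every surface $AM$ has a saddle connection of length at most $2$. Otherwise the disc of radius $1$ about a point of $\Sigma$ would be embedded, and would have area at least $\pi/2>1$. Hence the $H_v$ cover $\mathbb H$. So $\Gamma_M$ is a lattice, and so is $\Gamma$. ∎

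A bound on covolume bounds the radius of embedded discs. So each stratum contains only finitely many affine classes of surfaces whose Veech group has covolume below a given bound. This recovers [SW1, Corollary 1.4(ii)].
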